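\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Kinf}{\mathbb{K}^{-\infty}}
\newcommand{\tKinf}{\widetilde{\mathbb{K}}^{-\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\rP}{\mathrm{P}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Idem}{Idem}
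\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Binary complexes of fixed length]{Binary complexes of fixed length and the K-theory of twisted endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every exact category and every $k\geq 2$, we compute the K-theory spectrum of the category of binary acyclic complexes of length at most $k$. Modulo diagonal complexes, it splits naturally into the desuspended K-theory of the exact category and one or two copies of the reduced K-theory of twisted endomorphisms. It follows that the comparison map to Grayson's model of higher K-theory has a natural section already in length two. We identify the kernel of this map for $K_1$, show that there is no length in which it always vanishes, and give a sharp range in which no additional relations are needed to present the higher K-groups of a ring.
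\end{abstract}

\maketitle

\section{Introduction}

The higher algebraic $K$-groups of an exact category $\cN$ are defined as homotopy groups, but by a theorem of Grayson \cite{Grayson2012} they also have presentations. The generators of his group $K_0(\Omega^n\cN)\cong K_n(\cN)$ are $n$-fold binary acyclic complexes, and the relations say that classes are additive and that diagonal complexes vanish. We recall the definitions in \cref{sec:complexes}.

These complexes may be arbitrarily long. Restricting both generators and relations to complexes supported on $[0,k]$ yields a comparison map
\begin{equation}\label{eq:comparison}
 K_0(\Omega^n_{[0,k]}\cN)\to K_0(\Omega^n\cN)\cong K_n(\cN).
\end{equation}
Extending unpublished work of Grayson, Kasprowski and Winges \cite{KW} proved that this map is surjective for $k\geq 2$ and has a natural section for $k\geq 4$. They also showed that Nenashev's group \cite{Nenashev1998}, which is a quotient of $K_0(\Omega_{[0,2]}\cN)$, maps isomorphically to $K_0(\Omega\cN)$, and they deduced that $K$-theory commutes with infinite products. A section in length three can be found in the work of Kasprowski, K\"ock and Winges \cite{KKW}. The main result of that article is that, for $n=1$ and $k\geq 2$, the kernel of \eqref{eq:comparison} is generated by so-called ladder relations. K\"ock \cite{Koeck} recently extended this to all $n$.

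These results provide generators for the kernel, but they neither compute it nor decide whether it is zero. In this article, we determine the fiber of the comparison map on the level of non-connective $K$-theory spectra.

Let $\cC$ be the bounded derived $\infty$-category of the idempotent completion of $\cN$. Denote by $\End_m\cC$ the stable $\infty$-category of pairs $(Y,\phi)$ with $Y\in\cC$ and $\phi\colon Y\to\Sigma^mY$. Its reduced $K$-theory $\tKinf(\End_m\cC)$ is the cofiber of the split injection induced by $Y\mapsto(Y,0)$. For $k\geq 2$, set
\begin{equation}\label{eq:mr}
 (m,r):=\begin{cases}(2k-2,\,1)&\text{if $k$ is even,}\\ (k-1,\,2)&\text{if $k$ is odd.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
 For every exact category $\cN$ and every $k\geq 2$, there is a natural equivalence
 \[ \Kinf(\Omega_{[0,k]}\cN)\simeq \Kinf(\Omega\cN)\oplus\tKinf(\End_m\cC)^{\oplus r} \]
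 whose first component is the canonical map. The first summand is naturally equivalent to $\Sigma^{-1}\Kinf(\cN)$, and the second one maps trivially to $\Kinf(\Omega_{[0,k+1]}\cN)$.
\end{theorem}

In particular, we obtain a section in the smallest possible length (see Remark~\ref{rem:lengthone}).

\begin{theorem}\label{thm:section}
 The map $K_0(\Omega^n_{[0,2]}\cN)\to K_n(\cN)$ has a natural section for all $n\geq 1$.
\end{theorem}

For $n=1$, the kernel of \eqref{eq:comparison} is governed by self-extensions of degree $m$.

\begin{theorem}\label{thm:kernel}
 Let $k\geq 2$.
 \begin{enumerate}
  \item The kernel of $K_0(\Omega_{[0,k]}\cN)\to K_1(\cN)$ is naturally isomorphic to $\widetilde K_0(\End_m\cC)^{\oplus r}$. It vanishes if $\Ext^m_\cN(Y,Y)=0$ for all $Y\in\cN$.
  \item If $\cN$ is the abelian category of finitely generated modules over the group ring $\bbF_2[C_2]$, then $K_1(\cN)=0$, but $K_0(\Omega_{[0,k]}\cN)\neq 0$.
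 \end{enumerate}
\end{theorem}

Thus there is no length in which the ladder relations of \cite{KKW} can be omitted in general, and Nenashev's relation does not follow from Grayson's relations in length two. Both are redundant for split exact and for hereditary categories. For the higher $K$-groups of rings, we show the following. Here $\rP(R)$ is the category of finitely generated projective $R$-modules, and $[R,R]$ is the additive subgroup generated by commutators.

\begin{theorem}\label{thm:rings}
 Let $R$ be a ring and $k\geq 2$. The map $K_0(\Omega^n_{[0,k]}\rP(R))\to K_n(R)$ is an isomorphism for $1\leq n\leq m$. For $n=m+1$, its kernel is isomorphic to $(R/[R,R])^{\oplus rn}$.
\end{theorem}

For example, Grayson's relations in length two present $K_1(R)$ and $K_2(R)$, whereas $K_0(\Omega^3_{[0,2]}\rP(R))\cong K_3(R)\oplus R^3$ for every commutative ring $R$.

Unlike the arguments in \cite{KW,KKW,Koeck}, our proofs use localization sequences of derived categories, and they do not produce a formula for the section on generators. They draw on several earlier ideas. We compare acyclic with arbitrary binary complexes as Grayson does in \cite{Grayson2012}. The relation between endomorphisms and a localization of the polynomial ring also goes back to Grayson \cite{Grayson1977}; see \cite{DM} for the $K$-theory of twisted endomorphisms and \cite{LT,KK} for its relation to tensor algebras. For $k=2$, the shape of Theorem~\ref{thm:main} was suggested by two known results. The quiver describing binary complexes of length two appears in the work of Burban and Drozd \cite{BD} on the nodal cubic curve, and Land and Tamme \cite{LT} express the $K$-theory of a node through a polynomial algebra on a generator of degree two.

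In \cref{sec:resolving}, we identify the derived category of binary acyclic complexes with a subcategory of the derived category of all binary complexes. The quotient of the latter by the diagonal acyclic complexes is computed in \cref{sec:quotient}. We combine these results in \cref{sec:ktheory} to prove Theorems~\ref{thm:main} and~\ref{thm:section}. Theorems~\ref{thm:kernel} and~\ref{thm:rings} are deduced in \cref{sec:relations}.

\section{Binary complexes and their derived categories}\label{sec:complexes}

This section fixes notation and collects the standard facts we need. All exact categories are small.

\begin{definition}
 A \emph{binary complex} $\bP=(P_*,d,d')$ in $\cN$ consists of a bounded, non-negatively graded object and two differentials of degree $-1$, the \emph{top} and the \emph{bottom} differential. It is \emph{acyclic} if $(P_*,d)$ is spliced together from short exact sequences $J_i\rightarrowtail P_i\twoheadrightarrow J_{i-1}$ and $(P_*,d')$ from short exact sequences $J'_i\rightarrowtail P_i\twoheadrightarrow J'_{i-1}$. It is \emph{diagonal} if $d=d'$.
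\end{definition}

Let $B_{[0,k]}\cN$ be the category of binary complexes supported on $[0,k]$, with the degreewise exact structure. It contains the exact category $B^q_{[0,k]}\cN$ of binary acyclic complexes, which in turn contains the category $C^q_{[0,k]}\cN$ of acyclic chain complexes as the diagonal objects. Forgetting $d'$ is a retraction of the latter inclusion. For a functor $F$ from exact categories to spectra, put
\[ F(\Omega_{[0,k]}\cN):=\cofib\big(F(C^q_{[0,k]}\cN)\to F(B^q_{[0,k]}\cN)\big). \]
This is again a functor of $\cN$, and iteration defines $F(\Omega^n_{[0,k]}\cN)$. The groups $K_0(\Omega^n_{[0,k]}\cN)$ are defined in the same way using cokernels. We drop the subscript if there is no bound on the length. Grayson's theorem is a natural isomorphism $K_0(\Omega^n\cN)\cong K_n(\cN)$; see \cite[Corollary~7.2]{Grayson2012}, and \cite[Section~2]{KW} for the restriction to non-negative degrees.

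\begin{lemma}\label{lem:idem}
 Let $\cN':=\Idem(\cN)$. Then $B^q_{[0,k]}\cN'$ and $C^q_{[0,k]}\cN'$ are the idempotent completions of $B^q_{[0,k]}\cN$ and $C^q_{[0,k]}\cN$, and $K_0(\Omega_{[0,k]}\cN)\to K_0(\Omega_{[0,k]}\cN')$ is an isomorphism.
\end{lemma}
\begin{proof}
 Call $Y,Y'\in\cN'$ equivalent if $Y\oplus Z\cong Y'\oplus Z'$ for some $Z,Z'\in\cN$. The equivalence classes form a group under direct sum. The class of an object is additive in short exact sequences, as one sees by adding complements to the outer terms and using that $\cN$ is closed under extensions in $\cN'$. Hence, for $\bP\in B^q_{[0,k]}\cN'$, the objects $J_i$ and $J_i'$ are equivalent. We can therefore find $Z_i\in\cN'$ such that both $J_i\oplus Z_i$ and $J_i'\oplus Z_i$ lie in $\cN$. Adding to $\bP$ the diagonal complexes $\id\colon Z_i\to Z_i$ in degrees $i+1$ and $i$, for $0\leq i<k$, produces an object of $B^q_{[0,k]}\cN$.

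 This proves the first claim and the surjectivity in the second. Since $J_i$ and $J_i'$ are exact functors of $\bP$, the cofinal subcategory $B^q_{[0,k]}\cN\subseteq B^q_{[0,k]}\cN'$ is closed under extensions. So the inclusion is injective on $K_0$ \cite[Lemma~II.7.2]{Weibel}, and the map in question is a retract of this injection.
\end{proof}

A \emph{linear category} is a small, idempotent complete, $\bbZ$-linear stable $\infty$-category. Functors between linear categories, their natural transformations and their tensor products are understood to be $\bbZ$-linear. We write $\hom$ for mapping complexes and $\Sigma$ for the suspension; the grading of a binary complex will never be shifted. An \emph{algebra} is a differential graded $\bbZ$-algebra, considered up to quasi-isomorphism and graded homologically. We abbreviate $\cC\otimes\Perf(A)$ to $\cC\otimes A$.

For a thick subcategory $\cX'\subseteq\cX$, let $\cX/\cX'$ be the idempotent completion of the Verdier quotient. We call $\cX'\to\cX\to\cX/\cX'$ an \emph{exact sequence}. Tensoring with a linear category preserves exact sequences. The category $\Ind(\cX/\cX')$ is the right orthogonal of $\cX'$ in $\Ind(\cX)$, and for every $Z\in\cX/\cX'$ the object $Z\oplus\Sigma Z$ lifts to $\cX$. A \emph{localizing invariant} is a functor $F$ from linear categories to spectra which sends exact sequences to fiber sequences. Such a functor is additive on cofiber sequences of functors. We refer to \cite{Neeman,BGT,HSS} for this material.

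If $\cN$ is idempotent complete, then $D^b(\cN)$ is a linear category \cite{BS}. In general, we put $F(\cN):=F(D^b(\Idem\cN))$. For $F=\Kinf$, this is the non-connective $K$-theory of \cite{Schlichting}, and Lemma~\ref{lem:idem} shows that
\begin{equation}\label{eq:pi0}
 \pi_0\Kinf(\Omega_{[0,k]}\cN)\cong K_0(\Omega_{[0,k]}\cN),\qquad \pi_0\Kinf(\Omega\cN)\cong K_0(\Omega\cN).
\end{equation}
By the same lemma, we may and will assume from now on that $\cN$ is idempotent complete. Set
\[ \cC:=D^b(\cN),\qquad \cD:=D^b(B_{[0,k]}\cN). \]
An object $X\in\cD$ has terms $X_0,\dots,X_k\in\cC$, related by natural maps $d,d'\colon X_i\to X_{i-1}$. Forming the total complex with respect to $d$ and to $d'$ defines a functor
\[ h=(h^\top,h^\bot)\colon\cD\to\cC\times\cC. \]
Denote its kernel by $\cD^q$.

Let $\cC_{\geq a}$ and $\cC_{\leq a}$ consist of the objects which can be represented by a complex concentrated in degrees $\geq a$ and $\leq a$, respectively. By brutal truncation, every $Y\in\cC$ sits in a cofiber sequence $Y'\to Y\to Y''$ with $Y'\in\cC_{\leq0}$ and $Y''\in\cC_{\geq1}$. If $Y\in\cC_{\geq 0}$, we can take $Y'\in\cN$. Let $\cD_{\geq a}$ and $\cD_{\leq a}$ consist of the objects all of whose terms lie in $\cC_{\geq a}$ and $\cC_{\leq a}$, respectively.

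There is a fully faithful, exact and exactness-reflecting functor from $\cN$ to an abelian category $\cA$ such that every morphism of $\cN$ which becomes an epimorphism in $\cA$ is an admissible epimorphism \cite[A.7.1 and A.7.16]{TT}. It provides homology functors $H_n\colon\cC\to\cA$.

\begin{lemma}\label{lem:weights}
 An object $Y\in\cC$ lies in $\cC_{\geq a}$ if and only if $H_nY=0$ for all $n<a$. The subcategories $\cC_{\geq a}$, $\cC_{\leq a}$, $\cD_{\geq a}$ and $\cD_{\leq a}$ are closed under extensions. Moreover, up to equivalence of objects,
 \[ \cC_{\geq0}\cap\cC_{\leq0}=\cN\qquad\text{and}\qquad\cD^q\cap\cD_{\geq0}\cap\cD_{\leq0}=B^q_{[0,k]}\cN. \]
\end{lemma}
\begin{proof}
 Let $Y$ be a bounded complex with $H_nY=0$ for $n<a$. Induction from the lowest degree shows that the cycles in degrees $\leq a$ belong to $\cN$, and that the good truncation $\tau_{\geq a}Y\to Y$ is a quasi-isomorphism of complexes in $\cN$. This proves the first claim, and hence that $\cC_{\geq a}$ is closed under extensions. The same argument in $\cN^{\mathrm{op}}$ applies to $\cC_{\leq a}$. If $Y\in\cC_{\geq0}\cap\cC_{\leq0}$, then truncating from both sides yields an object of $\cN$. Good truncations are functorial, so $\cD_{\geq0}\cap\cD_{\leq0}=B_{[0,k]}\cN$. Finally, the first argument also shows that a bounded complex in $\cN$ with trivial homology is acyclic.
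\end{proof}

Let $\cP=\cP_k:=D^b(B_{[0,k]}\rP(\bbZ))$. For $0\leq i\leq k$, let $\Pi_i\in\cP$ be the free binary complex on one generator in degree $i$. It is $\bbZ$ in degree $i$, and in each degree $0\leq j<i$ it has as a basis the two alternating words of length $i-j$ in $d$ and $d'$. In particular, $\Pi_0$ is $\bbZ$ in degree $0$.

\begin{lemma}\label{lem:tensor}
 The degreewise tensor product induces an equivalence $\cP\otimes\cC\to\cD$.
\end{lemma}
\begin{proof}
 The exact functor $\Pi_i\otimes-\colon\cN\to B_{[0,k]}\cN$ is left adjoint to the exact functor $\bP\mapsto P_i$, and this adjunction passes to derived categories. Hence
 \[ \hom(\Pi_i\otimes Y,\Pi_j\otimes Y')\simeq(\Pi_j)_i\otimes\hom(Y,Y')\simeq\hom(\Pi_i,\Pi_j)\otimes\hom(Y,Y'). \]
 The category $\cD$ is generated by binary complexes concentrated in a single degree $i$. By induction on $i$, these lie in the stable subcategory generated by the objects $\Pi_j\otimes Y$. In the same way, the $\Pi_j$ generate $\cP$. So the functor is fully faithful on a set of generators and maps it to a set of generators.
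\end{proof}

Under this equivalence, the functors $h$ and $X\mapsto X_i$ and the transformations $d$ and $d'$ are obtained from their counterparts on $\cP$ by tensoring with $\cC$.

\section{Resolving by binary acyclic complexes}\label{sec:resolving}

From here on, $k\geq2$. This section is devoted to the following statement.

\begin{prop}\label{prop:derived}
 The inclusion induces an equivalence $D^b(B^q_{[0,k]}\cN)\to\cD^q$.
\end{prop}

The difficulty is to find enough maps out of binary acyclic complexes without increasing their length. We construct them from twist functors in the sense of Seidel and Thomas \cite{ST}. The observation that a suitable product of twists raises connectivity is modelled on Seidel's use of relations between Dehn twists to prove generation statements \cite{Seidel}.

Put $\delta:=d-d'$. For $1\leq i\leq k$, let $\bD_i$ be the diagonal complex $\id\colon\bbZ\to\bbZ$ in degrees $i$ and $i-1$. The map $\Pi_{i-1}\to\Pi_i$ which sends a word $w$ to $w\delta$ is bijective in degrees below $i-1$. It therefore fits into a short exact sequence
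\begin{equation}\label{eq:Di}
 \Pi_{i-1}\rightarrowtail\Pi_i\twoheadrightarrow\bD_i.
\end{equation}
Consequently, for $X\in\cP$ we have
\begin{equation}\label{eq:rho}
 \rho_iX:=\hom(\bD_i,X)\simeq\fib(\delta\colon X_i\to X_{i-1}).
\end{equation}
Using the evaluation map, define endofunctors of $\cP$ by
\[ T_iX:=\cofib(\bD_i\otimes\rho_iX\to X),\qquad T:=T_1\circ T_2\circ\dots\circ T_k. \]
They come with natural maps $X\to T_iX$ and $X\to TX$. Tensoring with $\cC$ yields functors $\rho_i\colon\cD\to\cC$ and $T_i,T\colon\cD\to\cD$. The object $T_iX$ is an extension of $\bD_i\otimes\cofib(\delta\colon X_i\to X_{i-1})$ by $X$. So $T_i$ preserves $\cD^q$ and each $\cD_{\geq a}$.

\begin{lemma}\label{lem:terms}
 For $1\leq i\leq k$ there are natural equivalences $(TX)_i\simeq X_{i-1}$. They identify the top differential $(TX)_2\to(TX)_1$ with $-d'\colon X_1\to X_0$.
\end{lemma}
\begin{proof}
 It suffices to prove this on $\cP$. The map $X\to T_jX$ is an equivalence in all degrees other than $j$ and $j-1$. In degree $j$, it is identified with $\delta\colon X_j\to X_{j-1}$ by \eqref{eq:rho}. Setting $X':=T_{i+1}\cdots T_kX$, we get
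 \[ (TX)_i\simeq(T_iX')_i\simeq X'_{i-1}\simeq X_{i-1}. \]
 By naturality of $\delta$ with respect to $X\to X'$, this equivalence identifies $X_i\to(TX)_i$ with $\delta$.

 The top differential $(TX)_2\to(TX)_1$ now becomes a natural transformation $X_1\to X_0$. By the Yoneda lemma, it is homotopic to $ad+bd'$ for some $a,b\in\bbZ$. Since $X\to TX$ commutes with top differentials, $(ad+bd')\delta\simeq\delta d$ as maps $X_2\to X_0$. For $X=\Pi_2$, this reads $-a\,dd'+b\,d'd=-d'd$. Hence $a=0$ and $b=-1$.
\end{proof}

\begin{lemma}\label{lem:raise}
 If $X\in\cD^q\cap\cD_{\geq0}$, then $T^{k+1}X\in\cD_{\geq1}$.
\end{lemma}
\begin{proof}
 For any $Z\in\cD^q\cap\cD_{\geq0}$ and either of the two differentials, the spectral sequence $E^1_{p,q}=H_q(Z_p)$ of the associated double complex lies in the first quadrant and converges to zero. Therefore $E^2_{0,0}=E^2_{1,0}=0$, which means that
 \[ H_0(Z_2)\to H_0(Z_1)\to H_0(Z_0)\to0 \]
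 is exact. For $Z=X$, we find that $d'\colon H_0(X_1)\to H_0(X_0)$ is an epimorphism. For $Z=TX$ and the top differential, the first map in the sequence is then an epimorphism by Lemma~\ref{lem:terms}. Thus $H_0((TX)_0)=0$, that is, $(TX)_0\in\cC_{\geq1}$.

 The same applies to every $T^jX$ in place of $X$. By Lemma~\ref{lem:terms}, we conclude that $(T^{k+1}X)_i\simeq(T^{k+1-i}X)_0$ lies in $\cC_{\geq1}$ for $0\leq i\leq k$.
\end{proof}

\begin{lemma}\label{lem:resolve}
 For every $X\in\cD^q\cap\cD_{\geq0}$ there exist $\bG\in B^q_{[0,k]}\cN$ and a map $\bG\to X$ whose cofiber lies in $\cD_{\geq1}$.
\end{lemma}
\begin{proof}
 We claim that for every composition $\Theta$ of functors of the form $T_i$ there are maps $X\to X'\to\Theta X$ such that
 \[ \fib(X\to X')\in\cD^q\cap\cD_{\leq0}\qquad\text{and}\qquad\fib(X'\to\Theta X)\in\cD_{\geq1}. \]
 For the empty composition, take $X'=X$. Suppose that $X'$ has been constructed for $\Theta$. Choose a cofiber sequence $Y'\to\rho_iX'\to Y''$ with $Y'\in\cC_{\leq0}$ and $Y''\in\cC_{\geq1}$, and let $X''$ be the cofiber of
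 \[ \bD_i\otimes Y'\to\bD_i\otimes\rho_iX'\to X'. \]
 The fiber of $X'\to X''$ is $\bD_i\otimes Y'\in\cD^q\cap\cD_{\leq0}$. The fiber of the induced map $X''\to T_iX'$ is $\bD_i\otimes Y''\in\cD_{\geq1}$. The fiber of $T_iX'\to T_i\Theta X$ lies in $\cD_{\geq1}$ because $T_i$ preserves $\cD_{\geq1}$. By closure under extensions, the maps $X\to X''\to T_i\Theta X$ verify the claim for $T_i\Theta$.

 Now take $\Theta=T^{k+1}$. By Lemma~\ref{lem:raise}, $X'\in\cD_{\geq1}$. So $\bG:=\fib(X\to X')$ lies in $\cD_{\geq0}$ as well as in $\cD^q\cap\cD_{\leq0}$. It is a binary acyclic complex by Lemma~\ref{lem:weights}.
\end{proof}

What remains is a standard argument; compare \cite[Theorem~12.1]{Keller} and the theory of heart structures in \cite{SW}.

\begin{proof}[Proof of Proposition~\ref{prop:derived}]
 Fix $\bP'\in B^q_{[0,k]}\cN$. For $\bP\in B^q_{[0,k]}\cN$, let $e^n(\bP)$ and $f^n(\bP)$ be the groups of homotopy classes of maps $\bP\to\Sigma^n\bP'$ in $D^b(B^q_{[0,k]}\cN)$ and in $\cD$, respectively. To prove full faithfulness, we must show that $e^n\to f^n$ is an isomorphism. This is clear for $n\leq0$.

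 Let $n\geq1$. As in any exact category, each element of $e^n(\bP)$ vanishes after pullback along some admissible epimorphism $\bG\twoheadrightarrow\bP$ of $B^q_{[0,k]}\cN$. The same is true for $f^n(\bP)$. Indeed, the fiber $X$ of a map $\bP\to\Sigma^n\bP'$ in $\cD$ lies in $\cD^q\cap\cD_{\geq0}$. Choose $\bG\to X$ as in Lemma~\ref{lem:resolve}. The cofiber of the composite $\bG\to X\to\bP$ lies in $\cD_{\geq1}$, so its fiber $\bG'$ lies in $\cD^q\cap\cD_{\geq0}\cap\cD_{\leq0}$. By Lemma~\ref{lem:weights} and the long exact homology sequence, $\bG'\to\bG\to\bP$ is a short exact sequence of binary acyclic complexes, as required.

 For any such short exact sequence, we have
 \[ \ker\big(e^n(\bP)\to e^n(\bG)\big)\cong\coker\big(e^{n-1}(\bG)\to e^{n-1}(\bG')\big), \]
 and likewise for $f$. By induction on $n$, the map $e^n\to f^n$ identifies these kernels. Since every element on either side belongs to such a kernel, $e^n\to f^n$ is bijective.

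 For essential surjectivity, it is enough to consider $X\in\cD^q\cap\cD_{\geq0}\cap\cD_{\leq w}$ with $w\geq0$. The case $w=0$ is Lemma~\ref{lem:weights}. If $w\geq1$, the cofiber of the map $\bG\to X$ from Lemma~\ref{lem:resolve} lies in $\cD^q\cap\cD_{\geq1}\cap\cD_{\leq w}$. Its desuspension is in the essential image by induction on $w$, and hence so is $X$.
\end{proof}

\section{The quotient by diagonal complexes}\label{sec:quotient}

In this section, we work over $\bbZ$ and compute the quotient of $\cP$ by the thick subcategory generated by $\bD_1,\dots,\bD_k$. By \eqref{eq:Di}, all $\Pi_i$ become equivalent in this quotient, so the image of $\Pi_0$ is a generator. Denote its endomorphism algebra by $A_k$. Then
\[ \cP_k/\langle\bD_1,\dots,\bD_k\rangle\simeq\Perf(A_k). \]
This is an instance of derived noncommutative localization \cite{Dwyer}.

Set $S:=\bbZ\times\bbZ$. The functor $h\colon\cP\to\Perf(\bbZ)\times\Perf(\bbZ)=\Perf(S)$ annihilates the $\bD_i$ and sends $\Pi_0$ to $S$. So it factors over the quotient as base change along an algebra map $\epsilon_k\colon A_k\to S$. We continue to write $h$ for this base change. The inclusion $\cP_k\to\cP_{k+1}$ induces an algebra map $A_k\to A_{k+1}$ over $S$.

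We will use Nakayama's lemma in the following form. If $A$ is a connective algebra and $M$ is a bounded below $A$-module such that $M\otimes_A\pi_0A$ is $n$-connective, then $M$ is $n$-connective and $\pi_nM\cong\pi_n(M\otimes_A\pi_0A)$.

Let $\bE$ and $\bE'$ be the binary complexes which are $\bbZ$ in each degree $0,\dots,k$, with the following differentials $d_i,d_i'$ from degree $i$ to degree $i-1$. In $\bE$, we have $d_i=1$ for even $i$ and $d_i=0$ for odd $i$. In $\bE'$, we have $d_i=0$ for even $i$ and $d_i=1$ for odd $i$. In both cases $d_i'=d_i-1$. By inspection,
\begin{equation}\label{eq:hE}
 h(\bE)\simeq\begin{cases}(\bbZ,\ \Sigma^k\bbZ)&\text{if $k$ is even,}\\ (\bbZ\oplus\Sigma^k\bbZ,\ 0)&\text{if $k$ is odd,}\end{cases}
\end{equation}
and $h(\bE')$ is obtained by interchanging the two components.

The category $\Ind(\cP)$ is the unbounded derived category of binary complexes of abelian groups supported on $[0,k]$, since the $\Pi_i$ are compact projective generators of that abelian category. Call an object \emph{local} if it is right orthogonal to all $\bD_i$. The local objects form the category of $A_k$-modules. Denote by $L$ the localization onto this subcategory, so that $L\Pi_0$ is the free module of rank one.

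\begin{lemma}\label{lem:pi0}
 The object $L\Pi_0$ is connective with $H_0(L\Pi_0)\cong\bE\oplus\bE'$. The algebra $A_k$ is connective, and $\epsilon_k$ induces an isomorphism $\pi_0A_k\cong S$.
\end{lemma}
\begin{proof}
 By \eqref{eq:rho}, an object $X$ is local if and only if all maps $\delta\colon H_n(X)_i\to H_n(X)_{i-1}$, for $1\leq i\leq k$, are bijective. So truncations of local objects are local. The map $L\Pi_0\to\tau_{<0}L\Pi_0$ vanishes on $\Pi_0$ and is therefore zero. Hence $L\Pi_0$ is connective, and $\Pi_0\to H_0(L\Pi_0)$ is the initial map from $\Pi_0$ to a local binary complex of abelian groups.

 In such a binary complex $\bP$, use $\delta$ to identify all $P_i$ with $P_0$. Then $d_i$ is an endomorphism of $P_0$ and $d'_i=d_i-1$. The equations $d_id_{i+1}=0$ and $(d_i-1)(d_{i+1}-1)=0$ are equivalent to
 \[ d_{i+1}=1-d_i\qquad\text{and}\qquad d_i^2=d_i. \]
 As $k\geq2$, a local binary complex is thus the same as an abelian group with an idempotent $d_1$. The free such object on one generator is $\bE\oplus\bE'$.

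 It follows that $A_k\simeq(L\Pi_0)_0$ is connective and that $\pi_0A_k$ is the endomorphism ring $\bbZ\times\bbZ$ of $\bE\oplus\bE'$. We have $\pi_0h(L\Pi_0)\cong\pi_0h(\bE)\oplus\pi_0h(\bE')$. So by \eqref{eq:hE}, the map $\epsilon_k$ sends the projections onto $\bE$ and $\bE'$ to $e:=(1,0)$ and $e':=(0,1)$.
\end{proof}

The idempotents $e$ and $e'$ give a decomposition $L\Pi_0\simeq U\oplus U'$ with
\[ H_0U=\bE,\quad H_0U'=\bE',\quad h(U)\simeq(\bbZ,0),\quad h(U')\simeq(0,\bbZ). \]
The composite $s_k\colon S\to\hom(U,U)\times\hom(U',U')\to A_k$ is an algebra map and a section of $\epsilon_k$.

\begin{lemma}\label{lem:cofiber}
 If $k$ is odd, there are cofiber sequences
 \[ \Sigma^{k-1}U\to U\to\bE\qquad\text{and}\qquad\Sigma^{k-1}U'\to U'\to\bE'. \]
 If $k$ is even, there are cofiber sequences
 \[ \Sigma^{k-1}U'\to U\to\bE\qquad\text{and}\qquad\Sigma^{k-1}U\to U'\to\bE'. \]
\end{lemma}
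\begin{proof}
 Put $V:=U$ for odd $k$ and $V:=U'$ for even $k$. The fiber $I$ of $U\to\bE$ is a connective $A_k$-module. Since $h(U)\to h(\bE)$ is an isomorphism on $\pi_0$, \eqref{eq:hE} gives $h(I)\simeq\Sigma^{k-1}h(V)$. By Nakayama's lemma, $\pi_{k-1}I\cong\pi_{k-1}h(I)\cong\pi_0V$ as $S$-modules. As $V$ is a summand of the free module, this isomorphism is induced by a map $\Sigma^{k-1}V\to I$. That map becomes an equivalence after applying $h$, so it is an equivalence by Nakayama's lemma. The argument for $\bE'$ is symmetric.
\end{proof}

Let $M$ be the $S$-bimodule which is free as a right module on a generator $u$, with $eu=ue$ if $k$ is odd and $eu=ue'$ if $k$ is even. Write $\bbZ[t_j]$ for the free algebra on one generator of degree $j$.

\begin{prop}\label{prop:algebra}
 As an algebra under $S$, the algebra $A_k$ is equivalent to the tensor algebra $T_S(\Sigma^{k-1}M)$. In particular, $A_k\simeq\bbZ[t_{k-1}]\times\bbZ[t_{k-1}]$ for odd $k$.
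\end{prop}
\begin{proof}
 The sum of the two sequences in Lemma~\ref{lem:cofiber} is a cofiber sequence of right modules $\Sigma^{k-1}A_k\to A_k\to\pi_0A_k$. Its first map is left multiplication by an element $u\in\pi_{k-1}A_k$ which satisfies the stated commutation rule with $e$. The long exact sequence shows that $\pi_*A_k$ is the free right $S$-module on $1,u,u^2,\dots$. Hence it is the tensor algebra on $\pi_{k-1}A_k\cong M$. Since $M$ is projective over $S\otimes S$, the latter isomorphism is realized by a bimodule map $\Sigma^{k-1}M\to A_k$. The induced algebra map $T_S(\Sigma^{k-1}M)\to A_k$ is an isomorphism on homotopy groups.
\end{proof}

\begin{cor}\label{cor:transition}
 The algebra map $A_k\to A_{k+1}$ factors over $\epsilon_k$ up to homotopy.
\end{cor}
\begin{proof}
 Call this map $\iota$, and regard $A_{k+1}$ as an algebra under $S$ via $\iota s_k$. Then $\iota$ and $\iota s_k\epsilon_k$ are both maps under $S$. By Proposition~\ref{prop:algebra}, homotopy classes of such maps correspond to bimodule maps $M\to\pi_{k-1}A_{k+1}$. The target vanishes, because the homotopy groups of $A_{k+1}$ are concentrated in degrees divisible by $k$.
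\end{proof}

\begin{cor}\label{cor:even}
 For even $k$, there is an exact sequence
 \[ \Perf(\bbZ[t_{2k-2}])\to\Perf(A_k)\xrightarrow{h^\top}\Perf(\bbZ), \]
 and $h^\bot$ restricts on the first term to base change along $\bbZ[t_{2k-2}]\to\bbZ$.
\end{cor}
\begin{proof}
 The homotopy ring of $\hom(U',U')$ is $e'(\pi_*A_k)e'$, which is polynomial on $u^2e'$. So $\hom(U',U')\simeq\bbZ[t_{2k-2}]$, and we take the first term to be the thick subcategory generated by $U'$. The last claim follows from $h^\bot(U')\simeq\bbZ$.

 We have $\hom(U',\bE)\simeq0$ and $\hom(U,\bE)\simeq\bbZ$. Lemma~\ref{lem:cofiber} implies that $\bE$ is a perfect module with $\hom(\bE,\bE)\simeq\bbZ$, and that $U'$ and $\bE$ generate $\Perf(A_k)$. Hence the quotient by $U'$ is generated by $\bE$, whose endomorphism algebra in the quotient is still $\bbZ$. Since $h^\top(U')\simeq0$ and $h^\top(\bE)\simeq\bbZ$, the functor $h^\top$ identifies this quotient with $\Perf(\bbZ)$.
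\end{proof}

\section{Algebraic \texorpdfstring{$K$}{K}-theory of binary complexes of fixed length}\label{sec:ktheory}

We will prove Theorem~\ref{thm:main} in a version for an arbitrary localizing invariant $F$, since this is needed for Theorem~\ref{thm:rings}. For a functor $f\colon\cX\to\cY$ of linear categories, set
\[ Q(f):=(\cX\otimes\cC)/\ker(f\otimes\cC). \]

\begin{lemma}\label{lem:Q}
 If $f=gp$ for a quotient functor $p\colon\cX\to\cX/\cX'$, then $p$ induces an equivalence $Q(f)\simeq Q(g)$.
\end{lemma}
\begin{proof}
 The functor $p\otimes\cC$ is again a quotient functor. If $Z\in\ker(g\otimes\cC)$, then $Z\oplus\Sigma Z$ lifts along $p\otimes\cC$, and every lift lies in $\ker(f\otimes\cC)$. So the image of $\ker(f\otimes\cC)$ generates $\ker(g\otimes\cC)$ as a thick subcategory. Since $\ker(f\otimes\cC)$ contains $\ker(p\otimes\cC)$, the two quotients have the same universal property.
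\end{proof}

\begin{definition}
 For a connective algebra $A$, define
 \[ \cC\{A\}:=Q\big(\Perf(A)\to\Perf(\pi_0A)\big),\qquad W(A):=\fib\big(F(\cC)\to F(\cC\{A\})\big), \]
 where the last map is induced by the unit of $A$.
\end{definition}

Both constructions are functorial in $A$ and in $\cC$. Note that $W(S)$ is the fiber of the diagonal $F(\cC)\to F(\cC)\oplus F(\cC)$, so $W(S)\simeq\Sigma^{-1}F(\cC)$.

\begin{prop}\label{prop:binaryW}
 There are equivalences $F(\Omega_{[0,k]}\cN)\simeq W(A_k)$ which are natural in $\cN$ and compatible with increasing $k$.
\end{prop}
\begin{proof}
 By Lemmas~\ref{lem:tensor}, \ref{lem:pi0} and~\ref{lem:Q}, we have $\cD/\cD^q\simeq\cC\{A_k\}$. Proposition~\ref{prop:derived} therefore yields a fiber sequence
 \[ F(B^q_{[0,k]}\cN)\to F(\cD)\to F(\cC\{A_k\}). \]
 Dividing the first two terms by $F(C^q_{[0,k]}\cN)$, we obtain a fiber sequence
 \begin{equation}\label{eq:fiber}
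  F(\Omega_{[0,k]}\cN)\to\cofib\big(F(C^q_{[0,k]}\cN)\to F(\cD)\big)\to F(\cC\{A_k\}).
 \end{equation}
 Additivity, applied to the filtration of a binary complex by degree, shows that the functors $X\mapsto X_i$ induce an equivalence $F(\cD)\simeq F(\cC)^{k+1}$. Applied to the filtration of an acyclic complex by good truncations, it shows that the functors $\bD_i\otimes-$ induce an equivalence $F(\cC)^k\simeq F(C^q_{[0,k]}\cN)$. The ranks of the terms of $\Pi_0,\bD_1,\dots,\bD_k$ form a unitriangular matrix. Consequently, $\Pi_0\otimes-$ induces an equivalence from $F(\cC)$ to the middle term of \eqref{eq:fiber}.

 Since $\Pi_0$ maps to the free $A_k$-module, this identifies the second map of \eqref{eq:fiber} with the map defining $W(A_k)$. The sequence \eqref{eq:fiber} and the functor $\Pi_0\otimes-$ are natural in $\cN$ and compatible with increasing $k$.
\end{proof}

The next statement is a twisted form of Grayson's description of the $K$-theory of endomorphisms \cite{Grayson1977}. We include a proof, which runs parallel to the previous one. Write $\widetilde F(\End_m\cC)$ for the cofiber of the map $F(\cC)\to F(\End_m\cC)$ induced by $Y\mapsto(Y,0)$.

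\begin{prop}\label{prop:endW}
 For every $m\geq1$ there is a natural equivalence $\widetilde F(\End_m\cC)\simeq W(\bbZ[t_m])$.
\end{prop}
\begin{proof}
 Let $\cK(\cC)$ be the category of tuples $(Y_1,Y_0,a,b)$ consisting of objects $Y_0,Y_1\in\cC$ and maps $a\colon Y_1\to Y_0$ and $b\colon Y_1\to\Sigma^mY_0$. The kernel of the functor $g:=\cofib(a)\colon\cK(\cC)\to\cC$ is $\End_m\cC$. In $\cK:=\cK(\Perf(\bbZ))$, consider the objects
 \[ \Xi_0:=(0,\bbZ,0,0),\quad\Xi_1:=(\bbZ,\bbZ\oplus\Sigma^{-m}\bbZ,\mathrm{in}_1,\mathrm{in}_2),\quad G:=(\bbZ,\bbZ,\id,0). \]
 The functor $\Xi_i\otimes-\colon\cC\to\cK(\cC)$ is left adjoint to the projection to $Y_i$, and the images of these two functors generate. As in Lemma~\ref{lem:tensor}, it follows that $\cK\otimes\cC\simeq\cK(\cC)$. Moreover, $\Ind(\cK)$ is the category of such tuples in the unbounded derived category of $\bbZ$, since $\Xi_0$ and $\Xi_1$ are compact generators of the latter.

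 The object $G$ is the cofiber of the map $\Sigma^{-m}\Xi_0\to\Xi_1$ given by the second summand, so it corepresents $\fib(b)$. Its right orthogonal in $\Ind(\cK)$ consists of the tuples in which $b$ is an equivalence. These are complexes $Y_0$ with a map $ab^{-1}\colon\Sigma^mY_0\to Y_0$, that is, $\bbZ[t_m]$-modules. The localization of $\Xi_0$ corepresents the underlying complex, so it is the free module. Hence $\cK/\langle G\rangle\simeq\Perf(\bbZ[t_m])$. As $g(G)\simeq0$ and $g(\Xi_0)\simeq\bbZ$, the functor $g$ factors over this quotient as base change along $\bbZ[t_m]\to\bbZ$. Lemma~\ref{lem:Q} gives an exact sequence
 \[ \End_m\cC\to\cK(\cC)\to\cC\{\bbZ[t_m]\}. \]
 By additivity, $G\otimes-$ and $\Xi_0\otimes-$ induce an equivalence $F(\cC)^2\simeq F(\cK(\cC))$. The first of these functors is $Y\mapsto(Y,0)$. Apply $F$ to the exact sequence and divide the first two terms by this copy of $F(\cC)$. The result is the fiber sequence $\widetilde F(\End_m\cC)\to F(\cC)\to F(\cC\{\bbZ[t_m]\})$.
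\end{proof}

Using Proposition~\ref{prop:binaryW}, define
\[ \gamma_k:=W(\epsilon_k)\colon F(\Omega_{[0,k]}\cN)\to\Sigma^{-1}F(\cN). \]
These maps are natural in $\cN$ and compatible with increasing $k$.

\begin{theorem}\label{thm:general}
 Let $F$ be a localizing invariant, let $k\geq2$, and let $m$ and $r$ be as in \eqref{eq:mr}. There is a natural equivalence
 \[ F(\Omega_{[0,k]}\cN)\simeq\Sigma^{-1}F(\cN)\oplus\widetilde F(\End_m\cC)^{\oplus r} \]
 with first component $\gamma_k$. The map $F(\Omega_{[0,k]}\cN)\to F(\Omega_{[0,k+1]}\cN)$ factors over $\gamma_k$.
\end{theorem}
\begin{proof}
 The last claim follows from Corollary~\ref{cor:transition}. The map $W(s_k)$ is a section of $\gamma_k$, and it is natural because $s_k$ was chosen independently of $\cN$. It remains to identify the fiber of $\gamma_k$. By the definition of $W$, we have
 \begin{align*}
  \fib(\gamma_k)&\simeq\Sigma^{-1}\fib\big(F(\cC\{A_k\})\to F(\cC\times\cC)\big),\\
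  W(\bbZ[t_m])&\simeq\Sigma^{-1}\fib\big(F(\cC\{\bbZ[t_m]\})\to F(\cC)\big).
 \end{align*}
 In view of Proposition~\ref{prop:endW}, we have to show that the first spectrum is a sum of $r$ copies of the second. For odd $k$, this is immediate from $A_k\simeq\bbZ[t_m]\times\bbZ[t_m]$.

 For even $k$, tensor the exact sequence of Corollary~\ref{cor:even} with $\cC$. The kernel of $h\colon\cC\otimes A_k\to\cC\times\cC$ is contained in the kernel $\cC\otimes\bbZ[t_m]$ of $h^\top$, where it agrees with the kernel of $\cC\otimes\bbZ[t_m]\to\cC$. Dividing by this common kernel gives an exact sequence
 \[ \cC\{\bbZ[t_m]\}\to\cC\{A_k\}\xrightarrow{h^\top}\cC. \]
 The functor $h$ maps it to the exact sequence $\cC\to\cC\times\cC\to\cC$ given by the inclusion of the second factor and the projection to the first, and it induces the identity on the third terms. So the two fibers above are equivalent.
\end{proof}

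\begin{proof}[Proof of Theorem~\ref{thm:main}]
 Take $F=\Kinf$. Since $K$-theory commutes with filtered colimits, the maps $\gamma_k$ assemble to a natural map
 \begin{equation}\label{eq:gamma}
  \gamma\colon\Kinf(\Omega\cN)\to\Sigma^{-1}\Kinf(\cN).
 \end{equation}
 By Theorem~\ref{thm:general}, each $\gamma_k$ is surjective on homotopy groups, and every element in its kernel vanishes in length $k+1$. Hence $\gamma$ is an equivalence. It identifies $\gamma_k$ with the canonical map to $\Kinf(\Omega\cN)$, so all claims follow from Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
 By Theorem~\ref{thm:main} and \eqref{eq:pi0}, the map $K_0(\Omega_{[0,2]}\cM)\to K_0(\Omega\cM)$ has a section which is natural in the exact category $\cM$. We pass to higher $n$ as in \cite[Section~3]{KW}. Let $1\leq j\leq n$, and let $\cM$ run through the $(n-1)$-cube of exact categories defining $\Omega_{[0,2]}^{j-1}\Omega^{n-j}\cN$. Taking cokernels and permuting the directions of a multicomplex yields a natural section of
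 \[ K_0(\Omega^j_{[0,2]}\Omega^{n-j}\cN)\to K_0(\Omega^{j-1}_{[0,2]}\Omega^{n-j+1}\cN). \]
 The composite of these $n$ sections is the desired one.
\end{proof}

\begin{remark}\label{rem:lengthone}
 There is no section in length one, natural or not. The category $B^q_{[0,1]}\rP(\bbC)$ is equivalent to the category of finite-dimensional complex vector spaces with an automorphism. So $K_0(\Omega_{[0,1]}\rP(\bbC))$ is free abelian on the set $\bbC^\times\setminus\{1\}$, while $K_1(\bbC)=\bbC^\times$ has torsion.
\end{remark}

\section{The missing relations}\label{sec:relations}

We now examine the second summand in Theorem~\ref{thm:main}, starting with its Grothendieck group.

\begin{lemma}\label{lem:generators}
 For $m\geq1$, the group $\widetilde K_0(\End_m\cC)$ is generated by the classes $[Y,\phi]$ with $Y\in\cN$ and $\phi\in\Ext^m_\cN(Y,Y)$.
\end{lemma}
\begin{proof}
 Up to suspension, which changes classes by a sign, every object $(Y,\phi)$ satisfies $Y\in\cC_{\geq0}\cap\cC_{\leq w}$ for some $w\geq0$. If $w=0$, we are done by Lemma~\ref{lem:weights}, so let $w\geq1$. The fiber of $\phi$ lies in $\cC_{\geq0}$. Choose $Z\in\cN$ and a map $Z\to\fib(\phi)$ with cofiber in $\cC_{\geq1}$. This defines a morphism $(Z,0)\to(Y,\phi)$, whose cofiber $(Y',\phi')$ has the same reduced class as $(Y,\phi)$.

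 The object $Y'$ is an extension of $\Sigma Z$ by $Y$, so it lies in $\cC_{\leq w}$. It is also an extension of $\Sigma^mY$ by the cofiber of $Z\to\fib(\phi)$, so it lies in $\cC_{\geq1}$. The lemma follows by desuspending and induction on $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
 The first part follows from Theorem~\ref{thm:main}, \eqref{eq:pi0} and Lemma~\ref{lem:generators}. Note that the vanishing of self-extensions passes to the idempotent completion.

 Let $\cN$ be the category of finitely generated $\bbF_2[C_2]$-modules. By d\'evissage \cite[Theorem~4]{Quillen}, $K_1(\cN)\cong K_1(\bbF_2)=0$. We construct a surjection $\widetilde K_0(\End_m\cC)\to\bbF_2$ for every $m\geq1$.

 Recall that $\Ext^*_\cN(\bbF_2,\bbF_2)=\bbF_2[x]$ with $x$ of degree one. Tate cohomology $\widehat H^*(C_2;-)$ is a homological functor on $\cC$ with values in finitely generated graded $\bbF_2[x^{\pm1}]$-modules. Using $x$ to identify all degrees, we obtain a functor $V$ to finite-dimensional $\bbF_2$-vector spaces with $V(\Sigma Y)\cong V(Y)$. Assign to $(Y,\phi)$ the trace of the endomorphism of $V(Y)$ induced by $\phi$.

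 A cofiber sequence in $\End_m\cC$ induces an exact triangle of three vector spaces with compatible endomorphisms. The sum of the three traces is twice the sum of the traces on the images of the three maps, so it is zero in $\bbF_2$. Thus the trace defines a homomorphism $K_0(\End_m\cC)\to\bbF_2$. It vanishes on all classes $[Y,0]$ and takes the value $1$ on $[\bbF_2,x^m]$.
\end{proof}

In order to iterate Theorem~\ref{thm:general}, we need a situation in which its second summand is again given by a localizing invariant.

\begin{lemma}\label{lem:bounded}
 Suppose that every mapping complex of $\cC=D^b(\cN)$ is bounded below.
 \begin{enumerate}
  \item For every connective algebra $A$, the functor $\cC\otimes A\to\cC\{A\}$ is an equivalence.
  \item All mapping complexes of $D^b(B^q_{[0,k]}\cN)$ and $D^b(C^q_{[0,k]}\cN)$ are bounded below.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Let $Y\in\cC$ and $X\in\cC\otimes A$. The $A$-module $\hom(Y\otimes A,X)$ is bounded below, and the canonical map
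 \[ \hom(Y\otimes A,X)\otimes_A\pi_0A\to\hom_{\cC\otimes\pi_0A}(Y\otimes\pi_0A,X\otimes_A\pi_0A) \]
 is an equivalence. Indeed, both statements hold for $X=Y'\otimes A$, and the objects $X$ for which they hold form a thick subcategory. If $X\otimes_A\pi_0A\simeq0$, then Nakayama's lemma gives $\hom(Y\otimes A,X)\simeq0$ for all $Y$, so $X\simeq0$. This proves the first part.

 The mapping complexes of $\cD$ are bounded below by the formula in the proof of Lemma~\ref{lem:tensor}. By Proposition~\ref{prop:derived}, $D^b(B^q_{[0,k]}\cN)$ is a full subcategory of $\cD$, and $D^b(C^q_{[0,k]}\cN)$ is a retract of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
 For a localizing invariant $F$, the formula
 \[ \nu F(\cX):=\cofib\big(F(\cX)\to F(\cX\otimes\bbZ[t_m])\big) \]
 defines another localizing invariant. If $\cN$ satisfies the hypothesis of Lemma~\ref{lem:bounded}, then Theorem~\ref{thm:general} and Proposition~\ref{prop:endW} give a natural equivalence
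 \[ F(\Omega_{[0,k]}\cN)\simeq\Sigma^{-1}F(\cN)\oplus\Sigma^{-1}\nu F(\cN)^{\oplus r}. \]
 The hypothesis holds for $\rP(R)$, and hence for all iterated categories of acyclic and binary acyclic complexes on $[0,k]$ over $\rP(R)$. Applying the formula $n$ times, we obtain
 \begin{equation}\label{eq:iterated}
  K_0(\Omega^n_{[0,k]}\rP(R))\cong\bigoplus_{j=0}^n\big(\pi_n\nu^j\Kinf(R)\big)^{\oplus\binom{n}{j}r^j}.
 \end{equation}
 The projection to the summand with $j=0$ is the $n$-fold iterate of $\gamma_k$. It is therefore the comparison map \eqref{eq:comparison} followed by the $n$-fold iterate of the equivalence \eqref{eq:gamma}. So the comparison map is surjective, and its kernel is the sum of the terms with $j\geq1$.

 We compute these terms using a result of Waldhausen \cite[Propositions~1.1 and~1.2]{Waldhausen}. Let $A\to A'$ be a map of simplicial rings, or equivalently of connective algebras, whose fiber $I$ is $m$-connective for some $m\geq1$. Then the fiber of $K(A)\to K(A')$ is $(m+1)$-connective, and its homotopy group in degree $m+1$ is naturally isomorphic to $HH_0(\pi_0A;\pi_mI)$.

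 Put $R_j:=R\otimes\bbZ[t_m]^{\otimes j}$. The augmentation $R_j\to R$ is split, and its fiber is $m$-connective with $\pi_m\cong R^j$. Hence $K_n(R_j)\cong K_n(R)$ for $1\leq n\leq m$, and
 \[ K_{m+1}(R_j)\cong K_{m+1}(R)\oplus(R/[R,R])^{\oplus j}, \]
 with one summand for each variable, compatibly with inclusions of variables. For $j\geq1$, the group $\pi_n\nu^j\Kinf(R)$ is the quotient of $K_n(R_j)$ by the images of the $j$ split injections $K_n(R_{j-1})\to K_n(R_j)$. It therefore vanishes for $1\leq n\leq m$. For $n=m+1$, it is $R/[R,R]$ if $j=1$ and zero if $j\geq2$. Substituting this into \eqref{eq:iterated} proves the theorem.
\end{proof}

\begin{remark}
 For even $k$ we have $r=1$, and $F\oplus\nu F\simeq F(-\otimes\bbZ[t_m])$. In this case, \eqref{eq:iterated} takes the closed form
 \[ K_0(\Omega^n_{[0,k]}\rP(R))\cong K_n\big(R\otimes\bbZ[t_{2k-2}]^{\otimes n}\big) \]
 for all $n\geq1$. Thus Grayson's generators and relations in even length $k$ present the $n$-th $K$-group of the polynomial algebra over $R$ on $n$ variables of degree $2k-2$.
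\end{remark}

\end{document}
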